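# Exploring Random Dynamic Graphs: Local Expansion, Average Transition Matrices, and an Optimal Degree Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how quickly an agent can visit all $n$ vertices of a dynamic graph that it knows in advance. If the graphs in the sequence are drawn independently from any distribution on connected graphs of maximum degree $\Delta$, we prove that $O(\sqrt\Delta\, n)$ steps suffice with probability $1-\exp(-n^{\Omega(1)})$. This is optimal and confirms a conjecture of Baguley, Göbel, Klodt, Skretas, Sylvester and Zamaraev. The best previous bound in terms of the degree was $O(\Delta n\log^3 n)$.

The proof turns local expansion of an average transition matrix into bounds on $t$-step probabilities. A complex-analytic argument then shows that the dynamic graph contains walks that spread as the averaged chain does.

## 1 Introduction

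**Problem and Motivation.** A dynamic (or temporal) graph is a sequence $G_1,G_2,\dots$ of graphs, called *snapshots*, on a set $V$ of $n$ vertices. An agent starts at a given vertex, and at step $t$ it either waits or crosses an edge of $G_t$. The *exploration time* $T_{\exp}$ is the least number of steps in which an agent who knows the whole sequence can visit every vertex [11]. For connected snapshots the worst case is $\Theta(n^2)$, and $\Omega(n\log n)$ steps may be needed even if every snapshot is a path [6].

Baguley et al. [2] asked what happens when an adversary chooses only a distribution $\mu$ on spanning trees, from which the snapshots are drawn independently. They proved that $T_{\exp}=O(n^{3/2})$ with high probability. They also gave distributions on trees of maximum degree $\Delta$ that need $\Omega(\sqrt\Delta\,n)$ steps, and conjectured that these are the worst.

**Conjecture** ([2, Conjecture 1.3]). *There is a constant $C$ such that, for all distributions on $n$-vertex trees of maximum degree $\Delta$, we have $\mathbb P[T_{\exp}\le C\sqrt\Delta\,n]\to1$ as $n\to\infty$.*

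The strongest result towards it that we know of is the bound $O(\Delta n\log^3n)$ of Bastide, Groenland, Michel, Rambaud and Smolarova [3]. This leaves open both the exponent of $\Delta$ and whether bounded degree implies linear exploration time.

**Our Results.** We prove the conjecture for all $\Delta$.

**Main Result 1** (restated, see Theorem 6.2). *There are absolute constants $C,\zeta>0$ such that, for any distribution on connected $n$-vertex graphs of maximum degree at most $\Delta$ and any starting vertex,*
$$\mathbb P\big[T_{\exp}>C\sqrt\Delta\,n\big]\le\exp(-n^{\zeta}).$$

**Remark 1.1.** The agent in [3] visits the vertices in an order that depends only on $\mu$. As observed there, if $\mu$ is uniform on Hamiltonian paths, then reaching any prescribed vertex takes $\Omega(\log n)$ steps in expectation. Summing travel times along a fixed order therefore cannot give a linear bound. Our agent chooses its order by looking ahead.

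The maximum degree can be replaced by a parameter from [3]. Let $D$ be the average, over all vertices $v$, of the largest degree that $v$ has in the support of $\mu$.

**Main Result 2** (restated, see Corollary 6.3). *With high probability, $T_{\exp}=O(\sqrt D\,n)$. In particular, if all snapshots are subgraphs of a graph $(V,E)$, then $T_{\exp}=O(\sqrt{n|E|})$.*

The last bound implies both upper bounds $O(n^{3/2})$ and $O(|E|)$ of [2], and improves on both when $n\ll|E|\ll n^2$.

Our starting point is the work of Sauerwald and Zanetti [13] on random walks on dynamic graphs. They bound the decrease of the $\ell_2$-norm in each step through the expansion of *small* sets, deduce bounds on $t$-step probabilities, and convert these into hitting times. They also relate a changing chain to its average transition matrix. We apply these ideas to the mean of a random matrix that records where the agent can go in a short window of time.

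A step-by-step simulation of the averaged chain loses a factor of order $\Delta$, and we can afford only $\sqrt\Delta$. The next result provides this saving.

**Main Result 3** (special case of Lemma 4.3). *Let $H$ be a nonnegative random matrix determined by $r$ snapshots, with $H(a,b)>0$ only if the agent can get from $a$ to $b$ during them. Suppose that $\|\mathbb E[H\otimes H]\|\le21$, and that $\mathbb EH$ is symmetric and substochastic with zero diagonal. If every set of at most $N$ vertices has edge expansion at least $2^{-16}$ in $\mathbb EH$, then with constant probability $O(Nr)$ snapshots contain a walk through $\Omega(N)$ distinct vertices.*

**Further Related Work.** For adversarial sequences, Erlebach et al. [7] gave an $O(n^{7/4})$ bound for bounded degree, and [3] improved it to $O(n^{3/2}\sqrt{D\log n})$. Carnevale [5] proved a lower bound of $\Omega(\Delta n(1+\log(n/\Delta)))$. Main Result 1 thus separates the random model from the adversarial one even for bounded degree.

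Several of our tools are borrowed. Building a tour by repeatedly joining parts that are close in expected travel time is the approach of [3]. We use the sublinear expanders of Komlós and Szemerédi [10] and the spectral-profile argument of Goel, Montenegro and Tetali [8]. Our use of subharmonicity for matrix products is in the spirit of Herman's lower bounds on Lyapunov exponents [9]. We also use an inclusion–exclusion related to colour coding [1], a random carving in the style of [4], and heavy–light accounting [15].

## 2 Notation and preliminaries

The snapshots are independent, identically distributed, connected, and of maximum degree at most $\Delta$, and $n\ge2$. We write $A\lesssim B$ for $A=O(B)$ with an absolute constant, and set $\lg x=\log_2(2x)$.

A *window* is a block of consecutive snapshots. A *walk* is a possible trajectory of the agent, with waiting allowed. Reversing a window preserves its law and reverses all its walks. Hence the expected earliest arrival time $d(u,v)$ is symmetric, and by independence it is a metric. Diameters refer to this metric. If $u$ reaches $v$ in $t$ steps with probability $p$, then $d(u,v)\le t/p$. Conversely, $u$ reaches $v$ in $i\lceil2d(u,v)\rceil$ steps with probability at least $1-2^{-i}$.

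A *transfer matrix of duration $t$* is a nonnegative matrix $H$, indexed by vertices and determined by a window of $t$ snapshots, such that $H(a,b)>0$ only if $a$ reaches $b$ in that window. Norms without a subscript are Euclidean or operator norms. The norm of a nonnegative matrix is monotone in its entries. By Schur's test, its square is at most the largest row sum times the largest column sum.

A *weighting* on a nonempty set $Y$ is a symmetric nonnegative matrix $P$ with zero diagonal and row sums at most $1$. We write $P[Z]$ for its restriction to $Z$, and
$$P(Z,Z')=\sum_{a\in Z,\,b\in Z'}P(a,b),\qquad \operatorname{dens}(Z)=P(Z,Z)/|Z|.$$
The *expansion* of $Z$ is $P(Z,Y\setminus Z)/|Z|$. Let $D_P$ be the diagonal matrix of row sums. The Laplacian $\mathcal L=D_P-P$ has spectrum in $[0,2]$, and the Dirichlet form is $\mathcal E(f)=f^\top\mathcal Lf$. Consequently,
$$\|f\|^2-\|(I-x\mathcal L)f\|^2\ge x\,\mathcal E(f)\qquad(0<x\le1/2).\tag{1}$$
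Cheeger's inequality [14] states that $\mathcal E(f)\ge\phi^2\|f\|^2/2$ in two situations: when $f\ge0$ and all subsets of its support have expansion at least $\phi$, and when $f$ has mean zero and all sets of size at most $|Y|/2$ do.

A *plan* is a possibly randomised strategy that proceeds in phases until its task is done. Phase $i$ occupies the next $T_i\ge1$ snapshots, where $T_i$ is a stopping time. The agent's moves in a phase may depend on all snapshots of that phase. The plan has *cost $J$ and mesh $h$* if each phase can be given a charge $c_i$, known at its end, such that
$$T_i,c_i\in[0,h],\qquad\mathbb E[T_i\mid\text{past}]\le\mathbb E[c_i\mid\text{past}],\qquad\sum_ic_i\le J\ \text{ always}.$$
When plans are concatenated, costs add and the larger mesh is kept. Travelling from $u$ to $v$ has cost and mesh $O(d(u,v))$: try windows of length $\lceil2d(u,v)\rceil$, and charge twice this length on success.

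**Lemma 2.1.** *The duration $T$ of a plan with cost $J$ and mesh $h$ satisfies, for all $\xi\in(0,1]$,*
$$\mathbb P[T>y]\le\exp\big(-\xi\,(y-(1+\xi)J)/(5h)\big).$$

*Proof.* Let $\lambda=\xi/(5h)$. Since $e^x\le1+x+x^2$ for $x\le1$, conditionally on the past we have
$$\mathbb E\,e^{\lambda T_i-(1+\xi)\lambda c_i}\le1+(-\xi\lambda+5\lambda^2h)\,\mathbb Ec_i=1.$$
Apply the maximal inequality to the resulting supermartingale. ∎

## 3 Bounds on $t$-step probabilities based on local expansion

A weighting on $Y$, with $|Y|\ge2$, is a *$\gamma$-expander* if every $Z$ with $1\le|Z|\le|Y|/2$ has expansion at least $\gamma/\lg^2|Z|$. In particular, all its row sums are at least $\gamma$. Every dense weighting contains an expander, by the argument of [10].

**Lemma 3.1.** *If $\operatorname{dens}(X)\ge\alpha>0$, then $P[Y]$ is an $(\alpha/8)$-expander for some $Y\subseteq X$.*

The next two lemmas follow the route of [13] from local expansion to $t$-step probabilities, and from there to hitting.

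**Lemma 3.2.** *Let $P$ be a weighting on $m$ points, and let $Q=I-x\mathcal L$ with $0<x\le1/2$.*

1. *If $P$ is a $\gamma$-expander, then $|Q^t(a,b)-1/m|\le2\exp(-c(\gamma^2xt)^{1/5})$ for an absolute $c>0$.*
2. *Let $0<\lambda<1$, and suppose all sets of size at most $N$ have expansion at least $\gamma$. Then $\|Q^t[Z]\|\le\lambda$ whenever $|Z|\le\lambda^2N/4$ and $xt\ge8\gamma^{-2}\ln(1/\lambda)$.*

**Lemma 3.3.** *For an $\Omega(1)$-expander on $m$ points there is $h_0=\Theta(\lg^5m)$ such that, from any start, the chain $I-\mathcal L/8$ visits any given nonempty set $Y$ within $2h_0$ steps with probability $\gtrsim h_0|Y|/(m\lg^5|Y|)$.*

Expansion also bounds distances. Call a transfer matrix $U$ *tame* if, for all sets $Z$,
$$\mathbb E\|\mathbf 1_Z^\top U\|^2\le21|Z|\quad\text{and}\quad\mathbb E\|\mathbf 1_Z^\top U\|_1^2\le21|Z|^2.$$

**Lemma 3.4.** *If an $\Omega(1)$-expander on $Y$ is the mean of a tame transfer matrix of duration $t$, then $\operatorname{diam}(Y)\lesssim t\lg^5|Y|$.*

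## 4 Fast walks based on average transition probabilities

Fix $\varepsilon\in(0,1/10]$, so that factors $\varepsilon^{-O(1)}$ absorb constants. Call a transfer matrix $H$ *fast* if $\|\mathbb E[H\otimes H]\|\le21$.

The walks that we construct depend on snapshots far in the future, so the agent cannot interrupt them at will. We therefore build the interruptions in. A set $Y$ *carries runs of order $\ell$ at pace $r$* if the following holds for every integer $J\ge1$. With probability $\Omega(1)$, the first $\ell(J+\varepsilon^{-O(1)}r)$ snapshots contain a walk that starts and ends in $Y$, and rests for $J$ consecutive steps at each of at least $(1-\varepsilon)\ell$ distinct vertices of $Y$. Such a walk is a *run*.

We need one analytic and one probabilistic estimate.

**Lemma 4.1.** *Let $F$ be a random polynomial and $\mathcal N$ an event on a finite probability space. Let $t>0$, $0<\beta\le1$, $R\le\beta^{3/2}/224$ and $0<x\le R/2$. Suppose that*

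1. *$\mathbb E|F(z)|\le\exp(A+14t|z|^2)$ whenever $\operatorname{Re}z\ge0$;*
2. *$\mathbb E\big[|F(Re^{i\theta})|\mathbf 1_{\mathcal N}\big]\le\exp(A-\beta tR)$ whenever $|\theta|\le\sqrt\beta$.*

*Then $\mathbb E\big[|F(x)|\mathbf 1_{\mathcal N}\big]\le\exp(A-\beta^{3/2}tx/8)$.*

The number of *repeats* of a sequence is its length minus its number of distinct values.

**Lemma 4.2.** *Let $Q$ be symmetric and stochastic, with $\|Q[Z]\|\le\varepsilon/20$ whenever $|Z|\le\ell$. From any start, $\ell$ consecutive states of the chain satisfy $\mathbb E\,e^{\mathrm{repeats}}\le e^{\varepsilon\ell/2}$.*

We take $F$ to be a generating function of the available walks. Symmetry of the average matrix gives the first hypothesis of Lemma 4.1. If there is no run, every available walk has many repeats, and Lemma 4.2 gives the second. Thus $F$ is small at a point near the origin whenever there is no run. But near the origin $F$ is easy to bound from below.

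**Lemma 4.3.** *There is a constant $C_1$ such that the following holds. Let a weighting on $Y$ be the mean of a fast transfer matrix of duration $r$, and let $\ell\ge\varepsilon^{-C_1}$. If all sets of size at most $1600\ell/\varepsilon^2$ have expansion at least $2^{-16}$, then $Y$ carries runs of order $\ell$ at pace $r$.*

We do not control where a run starts, so it must be long enough to pay for the journey there. The next theorem finds such runs. A *simulation* of a weighting $P$ with parameters $(r,L,K)$, where $1\le L\le K$, is a pair of transfer matrices with mean $P$. The first is fast, has duration $r$, and has row sums at most $K$. The second is tame and has duration $Lr$. Simulations restrict to subsets.

**Theorem 4.4.** *There is a constant $C_2$ such that the following holds. Let $P$ be a weighting on $X$ with a simulation $(r,L,K)$, with $\operatorname{dens}(X)\ge1/4$, and with all entries at most $\varepsilon^{C_2}/(L\lg^5K)$. Then some nonempty $Y\subseteq X$ carries runs of order $\ell$ at pace $r$, where*
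$$L\lg^5|Y|\le\ell\le\sqrt{|Y|}+\big\lceil\varepsilon^{-C_1}L\lg^5|Y|\big\rceil\quad\text{and}\quad\operatorname{diam}(Y)\lesssim\ell r.$$

If Lemma 4.3 does not apply to any suitable subset, then $X$ contains many small dense blocks. We then chain short runs in different blocks. Tracking the loss of $\ell_2$-norm shows that the averaged chain finds new blocks at a constant rate.

## 5 Bounds on tours in terms of probes

A *probe system* consists of a set $X_0\subseteq V$ of terminals, a cell $C_a\subseteq V$ containing each terminal $a$, and the following data.

- An integer $\rho\ge0$ such that each cell is *ready* in a window of length $\rho$ with probability at least $1/2$. Ready means that every vertex of the cell reaches every other.
- A *probe*, which is a nonnegative $X_0\times V$ matrix $B$ determined by $t_0$ snapshots. Its row sums are at most $1$, and $B(a,z)>0$ only if some vertex of $C_a$ reaches $z$. We write $\nu=\mathbb EB$.
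- A positive function $\sigma$ on $V$ and a number $\Lambda\ge1$, such that column $z$ of $\nu$ sums to at most $\sigma(z)$, and column $z$ of $B$ always sums to at most $\Lambda\sigma(z)$.

Deleting the diagonal of $\nu\operatorname{diag}(\sigma)^{-1}\nu^\top$ gives a weighting $P_0$. We require that $P_0$ has density at least $1/64$ and entries at most $\Lambda^{-2/3}$.

By Lemma 3.1, $P_0[S]$ is an $\Omega(1)$-expander for some $S\subseteq X_0$. For any integer $r\ge\rho+t_0\sqrt\Lambda$ we call $S$ an *$r$-hub*. Let $m=|S|$, and let $\mathcal L_S$ be the Laplacian of $P_0[S]$. The square root in Main Result 1 comes from part 3 of the next lemma.

**Lemma 5.1.** *Let $S$ be an $r$-hub.*

1. *We have $m\gtrsim\Lambda^{2/3}$ and $\operatorname{diam}(S)\lesssim rm^{4/5}$.*
2. *The agent can perform one step of the chain $I-\mathcal L_S/8$ in $O(r\sqrt\Lambda)$ snapshots.*
3. *Let $X\subseteq S$ have size $\delta m$, let $1/m\le\eta\le\delta/8$, and put $\Xi=4\Lambda/\delta$. For some $\tau\lesssim\lg^5(1/\eta)$ there is a weighting on $X$ with density at least $1/4$ and entries at most $\min\{\tau\Lambda^{-2/3},2\eta\}/\delta$. It has a simulation $(r',L,K)$ with $r'\lesssim\tau^2r/\sqrt\delta$, $L=\lceil\sqrt\Xi\rceil$ and $K=\Xi^{4\tau}$.*

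A *job* at a vertex $a$ asks for a closed walk from $a$ that visits a given set of vertices. The agent does jobs during the rests of a run. Since jobs will be nested, their lengths must not be multiplied by a constant factor.

**Lemma 5.2.** *Suppose $Y$ carries runs of order $\ell$ at pace $r'$, and each vertex of $Y$ has a job that can be done in $J$ steps with probability at least $1-\varepsilon$. Let $v$ be within distance $d_0$ of all vertices of $Y$. Then there is a procedure, called an* attempt, *that starts and ends at $v$ and has fixed duration at most*
$$(1+2\varepsilon)\ell J+\varepsilon^{-O(1)}(\ell r'+d_0).$$
*It completes at most $\ell$ jobs, and at least $(1-5\varepsilon)\ell$ in expectation.*

**Theorem 5.3.** *There is a constant $q$ such that the following holds. Let some vertices $a$ of an $r$-hub $S$ have one job each. Suppose the job at $a$ has a plan of cost $J_a$ and mesh $h$, and can be done within $J_a$ steps with probability at least $1-1/(11+J_a/r)$. Then, from any $v\in S$, there is a plan that does all jobs and returns to $v$. Its cost $W\ge rm$ satisfies*
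$$W=\sum_aJ_a+O\Big(rm+\sum_ar^{1/q}J_a^{1-1/q}\Big),$$
*and its mesh is the larger of $h$ and $O(\min\{Wm^{-1/20},\,rm^{q+2}\})$.*

## 6 Worst-case bounds for the exploration time

We start from the partition of $V$ into singletons and merge clusters until only one is left. When there are $N\ge2$ clusters, put
$$s=n/N,\qquad r(s)=\big\lceil C_*\sqrt\Delta\,s^{0.999}\big\rceil,$$
where $C_*$ is a large constant. A *link* is a set of vertices from pairwise different clusters that is either a pair at distance at most $r(s)$ or an $r(s)$-hub with $\Lambda\ge\Delta s$. In each round we choose a link and merge the clusters that it meets.

Let $S_i$ be the $i$-th link and $s_i$ the value of $s$ when it is chosen. It reduces $N$ by $|S_i|-1\ge|S_i|/2$, so for $0<\theta<1$,
$$\sum_i|S_i|\,s_i^{1-\theta}\le2\sum_{N=1}^n(n/N)^{1-\theta}\le2n/\theta.\tag{2}$$

**Lemma 6.1.** *If $C_*$ is large enough, then a link exists in every round.*

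The reason is that every snapshot has an edge leaving each cluster. If no two clusters are close, the endpoints of these edges are well spread, and they yield a probe system.

**Theorem 6.2.** *There are absolute constants $C,\zeta>0$ such that, from any starting vertex, $\mathbb P[T_{\exp}>C\sqrt\Delta\,n]\le\exp(-n^\zeta)$. Moreover, $\mathbb E\,T_{\exp}\lesssim\sqrt\Delta\,n$.*

The links form a spanning hypertree, which we tour recursively using Theorem 5.3. The details are in Appendix D.

**Corollary 6.3.** *For any distribution on connected graphs, $T_{\exp}=O(\sqrt D\,n)$ with probability at least $1-\exp(-n^\zeta)$. If all snapshots lie in a graph $(V,E)$, this bound is $O(\sqrt{n|E|})$.*

*Proof.* Let $d_v$ be the largest possible degree of $v$. Replace $v$ by a permanent path on $\lceil d_v/D\rceil$ copies, and in each snapshot share the edges at $v$ evenly among the copies by a fixed rule. The new snapshots are independent and connected, with between $n$ and $2n$ vertices and degrees at most $D+3$. An exploration of them projects to an exploration of the original graph, so Theorem 6.2 applies. Finally, $D\le2|E|/n$. ∎

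## A Omitted proofs from Section 3

**Proof of Lemma 3.1.** Let $\psi(k)=1-1/(2\lg k)$, and choose a nonempty $Y\subseteq X$ maximising $\theta=\operatorname{dens}(Y)/\psi(|Y|)$. Then $\theta\ge\alpha$ and $|Y|\ge2$. For $1\le|Z|\le|Y|/2$, maximality applied to $Z$ and $Y\setminus Z$ gives
$$2P(Z,Y\setminus Z)\ge\theta|Z|\big(\psi(|Y|)-\psi(|Z|)\big)\ge\frac{\alpha|Z|}{4\lg^2|Z|}.\qquad∎$$

**Proof of Lemma 3.2.** Let $f\ne0$, put $v=\|f\|^2$ and $\theta=v/(4\|f\|_1)$, and let $g_\pm=(\pm f-\theta)_+$. These two functions have supports of size at most $4\|f\|_1^2/v$. Moreover,
$$\|g_+\|^2+\|g_-\|^2\ge v-2\theta\|f\|_1=v/2,\qquad\mathcal E(f)\ge\mathcal E(g_+)+\mathcal E(g_-).$$
So if all sets of size at most $4\|f\|_1^2/v$ have expansion at least $\phi$, then $\mathcal E(f)\ge\phi^2v/4$.

For part 1, take $f=Q^t\mathbf 1_{\{a\}}-1/m$, so that $\|f\|_1\le2$ and $v\le1$. Use the bound above if $16/v\le m/2$, and Cheeger's inequality for mean-zero functions otherwise. In both cases $\mathcal E(f)\gtrsim\gamma^2v/\lg^4(1/v)$. By (1), $v\le2^{-i}$ after $O(i^5/(\gamma^2x))$ steps. Finally, $Q^t(a,b)-1/m$ is the inner product of two such functions, at times $\lfloor t/2\rfloor$ and $\lceil t/2\rceil$.

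For part 2, let $f_0\ge0$ be a unit vector supported on $Z$, and take $f=Q^tf_0$. Then $\|f\|_1^2\le|Z|$. As long as $v\ge\lambda^2$ we have $\mathcal E(f)\ge\gamma^2v/4$, so each step multiplies $v$ by at most $1-x\gamma^2/4$. ∎

**Proof of Lemma 3.3.** By Lemma 3.2 we can choose $h_0$ so that all $t$-step probabilities are at least $1/(2m)$ for $t\ge h_0$. Let $N$ count the visits to $Y$ at times in $[h_0,2h_0)$. Then $\mathbb EN\ge h_0|Y|/(2m)$, while
$$\mathbb E[N\mid N>0]\le\frac{h_0|Y|}m+\sum_{t\ge0}\min\big\{1,\,2|Y|e^{-\Omega(t^{1/5})}\big\}\lesssim\lg^5|Y|.$$
Here we used $|Y|/\lg^5|Y|\lesssim m/\lg^5m$. The ratio of the two expectations is $\mathbb P[N>0]$. ∎

**Proof of Lemma 3.4.** Let $Z\subseteq Y$ be the set reached so far from $a\in Y$, and suppose $|Z|\le|Y|/2$. Let $U$ be the tame matrix of the next window, let $f=\mathbf 1_Z^\top U$, and let $N$ count the points of $Y\setminus Z$ where $f>0$. By Cauchy–Schwarz,
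$$\frac{|Z|}{\lg^2|Y|}\lesssim\mathbb E\sum_{b\in Y\setminus Z}f(b)\le\mathbb E\big[\sqrt N\|f\|;\,N\le|Z|\big]+\mathbb E\big[\|f\|_1;\,N>|Z|\big]\lesssim|Z|\sqrt{\mathbb E\min\{N/|Z|,1\}}.$$
Thus $\log_2|Z|$ grows in expectation by $\Omega(\lg^{-4}|Y|)$ per window. After $O(\lg^5|Y|)$ windows, $a$ has reached more than half of $Y$ with probability at least $3/4$. By reversal, with the same probability more than half of $Y$ reaches a given $b\in Y$ in as many further windows. If both events occur, then $a$ reaches $b$. ∎

## B Omitted proofs from Section 4

**Proof of Lemma 4.1.** The logarithm of a sum of moduli of polynomials is subharmonic [12]. Hence so is
$$v(z)=\ln\mathbb E\big[|F(z)|\mathbf 1_{\mathcal N}\big]-A-14t\operatorname{Re}(2Rz-z^2).$$
On the boundary of the half-disc $\{|z|\le R,\ \operatorname{Re}z\ge0\}$ we have $\operatorname{Re}(2Rz-z^2)\ge|z|^2$. So $v\le0$ on the whole boundary, and $v\le-\beta tR$ on the arc $|\theta|\le\sqrt\beta$.

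Put $\xi=x/R\le1/2$. By reflecting the Poisson kernel in the imaginary axis, the harmonic measure of this arc seen from $x$ is
$$\frac1{2\pi}\int_{-\sqrt\beta}^{\sqrt\beta}\frac{4\xi(1-\xi^2)\cos\theta}{(1+\xi^2)^2-4\xi^2\cos^2\theta}\,d\theta\ge\frac{\xi\sqrt\beta}4.$$
The maximum principle gives $v(x)\le-\beta^{3/2}tx/4$. It remains to note that $28tRx\le\beta^{3/2}tx/8$. ∎

**Proof of Lemma 4.2.** Continue the chain forever. It leaves every set of size at most $\ell$ almost surely. Let $v_1,v_2,\dots$ be its distinct states in order of appearance, and let $Z_i=\{v_1,\dots,v_i\}$. Let $N_i$ be the number of times strictly between the first visits to $v_i$ and $v_{i+1}$. The number of repeats is at most $N_1+\dots+N_\ell$.

Define $g(v,Z)=\sum_{j\ge0}e^j(Q[Z]^j\mathbf 1)(v)$, which is increasing in $Z$. Given the past at the first visit to $v_i$, we have $\mathbb E\,e^{N_i}\le g(v_i,Z_i)$. Hence $\prod_{i\le\ell}e^{N_i}/g(v_i,Z_i)$ has expectation at most $1$. On the other hand,
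$$\sum_{i\le\ell}g(v_i,Z_i)\le\mathbf 1^\top(I-eQ[Z_\ell])^{-1}\mathbf 1\le\frac\ell{1-e\varepsilon/20}.$$
By the AM–GM inequality, $\prod_{i\le\ell}g(v_i,Z_i)\le e^{\varepsilon\ell/2}$ always. ∎

**Set-up for the next two proofs.** Put
$$g=\lceil2^{35}\ln(20/\varepsilon)\rceil,\qquad\beta=\frac\varepsilon{12g},\qquad R=\frac{\beta^{3/2}}{224},\qquad\Gamma=\lceil g/R\rceil=\varepsilon^{-O(1)}.$$
Then $\varepsilon/2\ge3\beta R\Gamma$. For a fast matrix $H$ with mean $P$, define
$$\Phi_y(z)=I+z(H-D_P)-y(D_H-D_P).$$
Here either $y=0$, or $H$ has row sums at most $K$ and $0<yK\le1/4$. The mean of $\Phi_y(z)$ is $I-z\mathcal L$, and $\Phi_y(y)$ is stochastic. We use three further facts.

**(F1)** *If $\operatorname{Re}z\ge0$, then $\|\mathbb E[\Phi_y(z)\otimes\overline{\Phi_y(z)}]\|\le1+28|z|^2+3y^2K^2$.*

The mean contributes $\|I-z\mathcal L\|^2\le1+4|z|^2$, because $\mathcal L$ is symmetric with spectrum in $[0,2]$. The centred part is $z(H-P)-y(D_H-D_P)$. Since $\mathbb E|H-P|\le2P$ and $|D_H-D_P|\le KI$ entrywise, it contributes at most $22|z|^2+4|z|yK+y^2K^2$.

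**(F2)** *Entrywise, $|\Phi_y(Re^{i\theta})|\le e^{2R\theta^2}\Phi_y(R)$.*

Off the diagonal, the modulus does not depend on $\theta$. A diagonal entry has the form $c-zd$, with $c\in[3/4,5/4]$ and $d\in[0,1]$. It satisfies
$$|c-Re^{i\theta}d|^2\le(c-Rd)^2+cR\theta^2\le(c-Rd)^2(1+3R\theta^2).$$

**(F3)** *Suppose all sets of size at most $1600\ell/\varepsilon^2$ have expansion at least $2^{-16}$. Then $\ell$ observations of the chain $I-R\mathcal L$, taken $\Gamma$ steps apart, satisfy $\mathbb E\,e^{\mathrm{repeats}}\le e^{\varepsilon\ell/2}$.*

This follows from Lemma 3.2(2) and Lemma 4.2.

A *round* is a window of $r$ snapshots, and it supplies an independent copy of $H$. A *stage* is $\Gamma$ rounds followed by $J$ idle steps. A product of matrices $\Phi$ from successive rounds expands as a sum over sequences of vertices, and every sequence of nonzero weight is realised by a walk.

**Proof of Lemma 4.3.** Use $\ell$ stages, which contain $t=\ell\Gamma$ rounds, and set
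$$F(z)=|Y|^{-1}\,\mathbf 1^\top\Phi_0^{(1)}(z)\cdots\Phi_0^{(t)}(z)\,\mathbf 1.$$
By independence and (F1), $\mathbb E|F(z)|^2\le e^{28t|z|^2}$ for $\operatorname{Re}z\ge0$.

Let $\mathcal N$ be the event that these stages contain no run. On $\mathcal N$, every sequence of nonzero weight has more than $\varepsilon\ell$ repeats among its $\ell$ idle positions. At $z=R$, the expected total weight of all such sequences is their probability under the chain $I-R\mathcal L$ with uniform start. By (F2) and (F3), for $|\theta|\le\sqrt\beta$,
$$\mathbb E\big[|F(Re^{i\theta})|\mathbf 1_{\mathcal N}\big]\le e^{2\beta tR}e^{-\varepsilon\ell/2}\le e^{-\beta tR}.$$

Apply Lemma 4.1 with $A=0$ and $x=t^{-1/2}$. For large $C_1$ we have $x\le R/2$ and obtain $\mathbb E[F(x)\mathbf 1_{\mathcal N}]\le1/2$. But $\mathbb EF(x)=1$ and $\mathbb EF(x)^2\le e^{28}$. By Cauchy–Schwarz, a run exists with probability at least $e^{-28}/4$. ∎

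**Proof of Theorem 4.4.** Let $\ell(y)=\lceil\varepsilon^{-C_1}L\lg^5y\rceil$ and $N(y)=1600\,\ell(y)/\varepsilon^2$.

Suppose first that, for some $\alpha\ge2^{-12}$, a set $Z$ has density at least $\alpha$, while all its subsets of size at most $N(|Z|)$ have density at most $\alpha/16$. Take an $(\alpha/8)$-expander $Y\subseteq Z$. Its subsets of size at most $N(|Y|)$ have expansion at least $\alpha/8-\alpha/16\ge2^{-16}$. Lemmas 4.3 and 3.4 then give the theorem with $\ell=\ell(|Y|)$. So we may assume:

> (∗) For $\alpha\ge2^{-12}$, every set $Z$ of density at least $\alpha$ has a subset of size at most $N(|Z|)$ and density greater than $\alpha/16$.

*Step 1: parameters and blocks.* Let $w=\lceil\varepsilon^{-C}K^2\rceil$ for a large constant $C$, and put
$$x=1/w,\qquad\ell_0=\big\lceil w^2/(K^2\Gamma)\big\rceil,\qquad t=\ell_0\Gamma.$$
Then $w\le w^2/K^2\le t\le2w^2/K^2$. Choose $N_1=(K/\varepsilon)^{O(1)}$ so large that $N_1\ge1600\ell_0/\varepsilon^2$ and, for all $y\ge N_1$,
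$$N(y^3)<\sqrt y\quad\text{and}\quad4\ell_0\lceil\lg^5y\rceil\le\sqrt y.$$
If $C_2$ is large, the bound on the entries of $P$ shows that sets of size at most $N(N_1)$ have density at most $2^{-16}$. By (∗), sets of size at most $N_1$ then have density less than $2^{-12}$.

Take a $(1/32)$-expander $Y\subseteq X$, and restrict $P$ and $H$ to it. We have $|Y|>N_1$. Repeatedly remove from what is left of $Y$ a smallest set of density at least $2^{-10}$, for as long as one of size at most $\sqrt{|Y|}$ exists. Call the removed sets *blocks*.

Each block $b$ has more than $N_1$ vertices. By minimality, $P[b]$ has row sums at least $2^{-11}$. Hence subsets of $b$ of size at most $N_1$ have expansion at least $2^{-12}$ in $P[b]$. So (F3) holds in every block, with $\ell_0$ in place of $\ell$.

Let $H^{\rm in}$ keep only the entries of $H$ whose two ends lie in the same block, and let $\mathcal L^{\rm in}$ be the Laplacian of its mean. The *reference chain* starts uniformly in $Y$ and runs for $p=\lceil\lg^5|Y|\rceil$ periods. Each period consists of $t$ steps of $I-x\mathcal L^{\rm in}$ followed by $w$ steps of $I-x\mathcal L$. A block is *seen* if the chain is in it at the start of some period.

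*Step 2: the reference chain sees $\Omega(p)$ blocks in expectation.* Let $n_b=|Y|\,\mathbb P[b\text{ is seen}]$, which is at most $p|b|$. Follow over time the function
$$f(v)=|Y|\;\mathbb P[\text{the chain is at }v\text{ and has already seen }b]\in[0,1].$$
At the start of each period, $f$ is raised to $1$ on $b$. In total these raises add $n_b$ to $\|f\|_1$, and hence at most $2n_b$ to $\|f\|^2$. The next $t$ steps keep $f=1$ on $b$ and do not increase $\|f\|$. The last $w$ steps lower $\|f\|^2$ by at least $\mathcal E(f)/3$, because $(1-x\lambda)^{2w}\le1-\lambda/3$ for $\lambda\in[0,2]$. So some period provides a function $f_b$ with
$$f_b=1\text{ on }b,\qquad\mathcal E(f_b)\le6n_b/p\le6|b|,\qquad\|f_b\|_1\le p|b|\le|Y|/4.$$

Let $T=\{f_b>1/2\}$, and let $\bar f_b\le1/4$ be the mean of $f_b$. The pseudoinverse of $\mathcal L$ is $\mathcal L^+=\frac12\sum_{j\ge0}((I-\mathcal L/2)^j-\Pi)$, where $\Pi$ projects onto the constants. By Cauchy–Schwarz and Lemma 3.2(1),
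$$\frac{|T|^2}{16}\le\langle\mathbf 1_T,f_b-\bar f_b\rangle^2\le\mathcal E(f_b)\,\mathbf 1_T^\top\mathcal L^+\mathbf 1_T\lesssim|b|\sum_{j\ge1}\min\Big\{|T|,\frac{|T|^2}{j^2}\Big\}\lesssim|b|\,|T|^{3/2}.$$
Thus $|T|\lesssim|b|^2$, and so $|T|\le|b|^3$ as $N_1$ is large. The function $\varphi_b=(2f_b-1)_+$ is supported on $T$, equals $1$ on $b$, and has $\mathcal E(\varphi_b)\le24n_b/p$.

Go through the blocks in their order of removal. For each $b$, draw an independent uniform $\theta_b\in(0,1)$, and let $Z_b$ consist of the vertices not yet assigned that satisfy $\varphi_b^2>\theta_b$. Let $Z_\infty$ consist of the vertices that are never assigned.

The set $Z_b$ avoids all earlier blocks, so its subsets of size less than $|b|$ have density less than $2^{-10}$. Since $N(|b|^3)<|b|$, (∗) gives $P(Z_b,Z_b)\le|Z_b|/64$. The same holds for $Z_\infty$, because it avoids all blocks and $N(|Y|)<\sqrt{|Y|}$. As $\operatorname{dens}(Y)\ge1/32$, the ordered pairs separated by this partition always have total weight at least $|Y|/64$.

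Fix vertices $v,v'$. Let $M_b=\max\{\varphi_b(v),\varphi_b(v')\}$, and let $\pi_b$ be the probability that neither vertex is assigned before $b$. Then $\sum_b\pi_bM_b^2\le1$, so $v$ and $v'$ are separated with probability at most
$$\sum_b2\pi_bM_b\,|\varphi_b(v)-\varphi_b(v')|\le2\Big(\sum_b(\varphi_b(v)-\varphi_b(v'))^2\Big)^{1/2}.$$
Summing against $P(v,v')$ and using Cauchy–Schwarz gives $|Y|\lesssim(|Y|\sum_b\mathcal E(\varphi_b))^{1/2}$. Hence $\sum_bn_b/|Y|\ge2c_0p$ for an absolute $c_0>0$. At most $p$ blocks are seen, so with probability at least $c_0$ the chain sees at least $p'=\lceil c_0p\rceil$ blocks.

*Step 3: the generating function.* For each set $\mathcal A$ of $p'$ *active* periods, lay out the snapshots as follows.

- An active period begins with $\ell_0$ stages, whose rounds carry the matrices $\Phi_x(z)$ built from $H^{\rm in}$.
- Any other period begins with $t$ rounds and no idle steps. These rounds carry $\Phi_x(x)$ built from $H^{\rm in}$.
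- Every period ends with $w$ rounds carrying $\Phi_x(x)$ built from $H$.

With $\ell=p'\ell_0$, all layouts have the same length $\ell(J+O(\Gamma r))$. Let $\mathcal N$ be the event that this window contains no run of order $\ell$.

Expand $|Y|^{-1}\mathbf 1^\top(\text{product of these matrices})\mathbf 1$ over sequences of vertices. Keep only the sequences that start the active periods in $p'$ different blocks. Call the result $F_{\mathcal A}(z)$, and put $F=\sum_{\mathcal A}F_{\mathcal A}$.

To bound $F_{\mathcal A}$, select each block independently with probability $u$. A list of $p'$ vertices lies in selected blocks with probability $u^k$, where $k$ is the number of blocks that it meets. The probability is $0$ if one of the vertices is in no block. Moreover, for $1\le k\le p'$,
$$\mathbf 1_{k=p'}=\frac{p'^{\,p'}}{p'!}\sum_{j=0}^{p'}(-1)^{p'-j}\binom{p'}j\Big(\frac j{p'}\Big)^k.$$
So $F_{\mathcal A}$ is a linear combination of unrestricted products with deterministic diagonal $0/1$ matrices inserted. The coefficients have total modulus at most $(2e)^{p'}$. There are at most $2^p$ choices of $\mathcal A$ and at most $3p/(xK)^2$ rounds. By (F1), for some $A$ with $p\le A\lesssim p$,
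$$\mathbb E|F(z)|\le\exp(A+14p't|z|^2)\qquad(\operatorname{Re}z\ge0).$$

On $\mathcal N$, every kept sequence of nonzero weight has more than $\varepsilon\ell$ repeats among its idle positions. The blocks are different, so all repeats occur within single periods. Apply (F2), and then (F3) to each active period in turn. For $|\theta|\le\sqrt\beta$ this gives
$$\mathbb E\big[|F(Re^{i\theta})|\mathbf 1_{\mathcal N}\big]\le2^pe^{2\beta p'tR}e^{-\varepsilon\ell/2}\le e^{A-\beta p'tR}.$$
We have $tx\ge w/K^2\ge\varepsilon^{-C}$. So for large $C$, Lemma 4.1, with $p't$ in place of $t$, yields $\mathbb E[F(x)\mathbf 1_{\mathcal N}]\le c_0/2$.

*Step 4: conclusion.* Let a particle start uniformly in $Y$ and move by the stochastic matrices $\Phi_x(x)$. It declares a period active if it starts that period in a new block, until $p'$ periods have been active. These decisions depend only on the past, so each round uses fresh snapshots. Averaged over the snapshots, the particle is therefore the reference chain.

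Given the snapshots, its set of active periods equals $\mathcal A$ with probability at most $F_{\mathcal A}(x)$. By Step 2,
$$c_0\le\mathbb E[F(x)\mathbf 1_{\mathcal N}]+1-\mathbb P[\mathcal N],$$
so a run exists with probability at least $c_0/2$. Finally, $L\lg^5|Y|\le p'\ell_0\le\sqrt{|Y|}$ by the choice of $C$ and $N_1$, and Lemma 3.4 bounds the diameter. ∎

## C Omitted proofs from Section 5

**Proof of Lemma 5.1.** An *exit probe* $B'$ is the probe evaluated on a reversed window. It has the same law as $B$, and $B'(b,z)>0$ only if $z$ reaches $C_b$. We call an ordinary probe an *entry probe*.

*Part 3.* Let $Q=I-\mathcal L_S/2$. By Lemma 3.2, choose $\tau\lesssim\lg^5(1/\eta)$ so that all entries of $Q^{2\tau}$ are at most $2\eta$. Considering the last step at which the chain moves shows that its off-diagonal entries are also at most $\tau\Lambda^{-2/3}$.

Put $\sigma'(v)=\max\{Q^\tau(X,v),\delta\}$, and let $P$ be $(Q^\tau\operatorname{diag}(\sigma')^{-1}Q^\tau)[X]$ with the diagonal deleted. This is a weighting with the stated bound on its entries. Since $\sum_v\sigma'(v)\le2|X|$, Cauchy–Schwarz shows that the total weight before the deletion is at least $|X|/2$. Each deleted entry is at most $1/4$, so the density is at least $1/4$.

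Given an entry probe followed by an exit probe, let $E$ be the off-diagonal part of $(B\operatorname{diag}(\sigma)^{-1}B'^\top)[S]$. Then $\widehat Q=I-D_{P_0[S]}/2+E/2$ is nonnegative with mean $Q$. Let $\Psi$ be the off-diagonal part of
$$\big(\widehat Q_1\cdots\widehat Q_\tau\operatorname{diag}(\sigma')^{-1}\widehat Q_{\tau+1}\cdots\widehat Q_{2\tau}\big)[X].$$
It has mean $P$ and is affine in each of its $4\tau$ independent probes.

For a set $I$ of these probes, let $\Psi_I$ be the conditional expectation of $\Psi$ given them. We bound its row and column sums factor by factor.

- A factor $\widehat Q$ with no probe in $I$ becomes $Q$, which is doubly stochastic.
- Any other factor has row sums at most $2\Lambda$ if its exit probe is in $I$, and at most $2$ otherwise. The same holds for its column sums and its entry probe.
- The middle factor multiplies row sums by at most $1/\delta$. It costs nothing if no probe to its right is in $I$, because $Q^\tau\mathbf 1_X\le\sigma'$. The same holds for column sums and the probes to its left.

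Hence the row and column sums of $\Psi_I$ have deterministic bounds $\alpha_I,\alpha_I'\ge1$ with $\alpha_I\alpha_I'\le\Xi^{|I|}$. Since $\mathbb E\Psi_I=P$, the matrix $\mathbb E[\Psi_I\otimes\Psi_I]$ also has row sums at most $\alpha_I$ and column sums at most $\alpha_I'$. Therefore
$$\|\mathbb E[\Psi_I\otimes\Psi_I]\|\le\Xi^{|I|/2},\qquad\mathbb E\|\mathbf 1_Z^\top\Psi_I\|^2\le\Xi^{|I|}|Z|,\qquad\mathbb E\|\mathbf 1_Z^\top\Psi_I\|_1^2\le\Xi^{|I|}|Z|^2.\tag{3}$$

Now replace each probe by the average of $M$ copies from consecutive windows. The resulting matrix $H_0$ is the average of $\Psi$ over $M^{4\tau}$ choices of copies. Two independent uniform choices agree exactly on $I$ with some probability $p_I\le M^{-|I|}$, so
$$\mathbb E[H_0\otimes H_0]=\sum_Ip_I\,\mathbb E[\Psi_I\otimes\Psi_I].\tag{4}$$

To let the agent cross cells, insert a window of length $2\tau\rho$ before, between and after the factors $\widehat Q$. Each such window contributes the diagonal matrix with entries $\mathbf 1[C_a\text{ ready}]/\mathbb P[C_a\text{ ready}]$. These entries have mean $1$ and are at most $1+1/(2\tau+1)$. The result is a transfer matrix $H\le eH_0$ with mean $P$ and duration $O(\tau^2\rho+\tau Mt_0)$.

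For $M=\lceil4\tau\sqrt\Xi\rceil$, equations (3) and (4) give
$$\|\mathbb E[H\otimes H]\|\le e^2(1+\sqrt\Xi/M)^{4\tau}\le e^3<21,$$
so $H$ is fast. For $M=\lceil4\tau\Xi\rceil$ they show in the same way that $H$ is tame. In both cases the row sums are at most $e(2\Lambda)^{2\tau}/\delta\le\Xi^{4\tau}$. This gives the stated parameters.

*Part 1.* The rows of $P_0[S]$ sum to $\Omega(1)$ and its entries are at most $\Lambda^{-2/3}$, so $m\gtrsim\Lambda^{2/3}$. Repeat the construction above with $\Psi=E$ and $M=\lceil2\Lambda\rceil$, using two windows of length $2\rho$ for the cells. Row and column sums of $\Psi_I$ are now at most $\Lambda^{|I|}$. We obtain a tame matrix with mean $P_0[S]$ and duration $O(r\sqrt\Lambda)$. By Lemma 3.4, $\operatorname{diam}(S)\lesssim r\sqrt\Lambda\lg^5m\lesssim rm^{4/5}$.

*Part 2.* From the terminal $a$, use a window of length $\rho$, one entry probe, $\lceil\Lambda\rceil$ exit probes, and another window of length $\rho$. Draw $z$ with probability $B(a,z)$. In each exit probe, draw $b$ with probability $B'(b,z)/(\Lambda\sigma(z))$. Propose the first $b$ drawn, provided that $C_a$ is ready in the first window and $C_b$ in the last.

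Given $z$, each exit probe draws some terminal with probability at most $1/\Lambda$. Hence $b$ is the first one drawn with probability at least $\nu(b,z)/(2\sigma(z))$. So each $b\in S\setminus\{a\}$ is proposed with probability at least $P_0(a,b)/8$. Thin the proposals to make this exact, reject all others, and let the agent wait at $a$ unless a proposal is accepted. ∎

**Proof of Lemma 5.2.** Let $k=\lceil1/\varepsilon\rceil$, and let $u$ be a sufficiently large integer of order $\lg k$. Split time into frames of $uk$ steps. In each frame, give one step to each of the streams $1,\dots,u$, and the remaining steps to stream $0$. The streams are independent copies of the dynamic graph.

Look for runs with rest length $\lceil J/(u(k-1))\rceil$. With probability at least $1-\varepsilon$, one of the streams $1,\dots,u$ contains a run. Choose one as a function of these streams. In real time it takes at most $(1+2\varepsilon)\ell J+\varepsilon^{-O(1)}\ell r'$ steps, and each of its rests contains at least $J$ steps of stream $0$. The agent uses these steps to try the jobs at $\lceil(1-\varepsilon)\ell\rceil$ distinct resting vertices.

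Add a window of length $k\lceil2d_0\rceil$ at each end, for travel between $v$ and the ends of the run. These windows and stream $0$ are independent of the chosen run. So each journey and each job fails with probability at most $\varepsilon$. If there is no run or a journey fails, the agent stays at $v$ throughout. The expected number of completed jobs is at least $(1-\varepsilon)^5\ell$. ∎

**Proof of Theorem 5.3.** Put the job at $a$ into the class $j_a=\max\{10,\lceil(J_a/r)^{1/q}\rceil\}$. For class $j$ we use $\varepsilon=1/j$ and $J=j^qr$. Every job of the class can be done in $J$ steps with probability at least $1-\varepsilon$.

Let $X$ be the set of locations of the unfinished jobs of the class, and let $k=|X|$. We show how to make progress from any vertex of $S$ while paying, per completed job, at most
$$\pi=(1+O(\varepsilon))J+\varepsilon^{-C_4}r(m/k)^{9/10},\tag{5}$$
where $C_4$ does not depend on $q$. Let $C_3\ge C_1$ be a large constant.

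*Case 1: $k\le m^{1/10}$ or $\varepsilon^{-C_3}>m^{1/200}$.* Travel to one job and execute its own plan. The journey has cost and mesh $O(rm^{4/5})$, which is within (5).

In the other two cases $k>m^{1/10}$ and $\varepsilon^{-C_3}\le m^{1/200}$. In particular, $m$ is large.

*Case 2: $k<2m^{199/200}$.* Apply Lemma 5.1(3) to $X$ with $\eta=1/m$. The entries of the weighting are at most $2/k$, and $r'\lesssim r(m/k)^{3/5}$. Take a $(1/32)$-expander in $X$. Its subsets of size at most $k/128$ have expansion at least $1/64$. By Lemma 4.3 it carries runs of order $\ell=\lceil km^{-1/20}\rceil$.

The phase is a single attempt, with $d_0=\operatorname{diam}(S)$. Since $d_0/\ell\lesssim rm^{17/20}/k\le r(m/k)^{9/10}$, its duration is at most $\pi$ times the expected number of completed jobs.

*Case 3: $k\ge2m^{199/200}$.* Let $X'\subseteq X$ have size $\delta m\ge k/2$. Put $\omega=\delta\varepsilon^{C_3}$, and apply Lemma 5.1(3) to $X'$ with $\eta=\omega^{100}\ge1/m$. Then $\tau\lesssim\lg^5(1/\omega)$, and the entries of the weighting are at most
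$$\delta^{-1}(\tau\Lambda^{-2/3})^{9/10}(2\eta)^{1/10}\lesssim\tau\Lambda^{-3/5}\omega^9.$$
We also have $L\lg^5K\lesssim\sqrt{\Lambda/\delta}\,\tau^5\lg^5(\Lambda/\delta)$. The product of these two bounds is $O(\omega^8)$, which is at most $\varepsilon^{C_2}$ for large $C_3$. So Theorem 4.4 applies to $X'$.

Applying it repeatedly gives disjoint sets $Y$ that cover at least half of $X$. Each carries runs at a pace $r'\le\varepsilon^{-O(1)}r(m/k)^{3/5}$ and has diameter $O(\ell_Yr')$. Since $\Lambda\lesssim m^{3/2}$, the order $\ell_Y$ of its runs satisfies
$$\sqrt{\Lambda m/k}\,\lg^5|Y|\le\ell_Y\lesssim m^{4/5}.$$

In the phase, the agent performs $2h_0$ steps of the chain $I-\mathcal L_S/8$, using Lemma 5.1(2). On its first visit to each set $Y$, it makes one attempt there and then resumes the chain. By Lemma 3.3,
$$A:=\sum_Y\ell_Y\,\mathbb P[Y\text{ is visited}]\gtrsim h_0\sqrt{\Lambda k/m}.$$
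The phase completes at least $(1-5\varepsilon)A$ jobs in expectation. The attempts take expected time at most $A((1+2\varepsilon)J+\varepsilon^{-O(1)}r(m/k)^{3/5})$. The chain takes time $O(h_0r\sqrt\Lambda)\lesssim Ar\sqrt{m/k}$. So the expected duration is again at most $\pi$ times the expected number of completed jobs.

In Cases 2 and 3 we charge $\pi$ for each completed job. The duration and the charge of the phase are then always $O(m^{-1/20}k\pi)$. In Case 3 this holds because there are $O(\lg^5m)$ attempts, each of order $O(m^{4/5})$.

*Combining the classes.* Suppose $k'$ jobs remain in total. Since $\sum_{j\ge10}j^{-2}<1$, some class $j$ has $k\ge k'/j^2$, and we work on that class. By Young's inequality,
$$j^{C_4}(m/k)^{9/10}\le j^{C_4+2}(m/k')^{9/10}\le j^{19(C_4+2)}+(m/k')^{19/20}.$$
Fix an integer $q\ge19(C_4+2)+1$. For every job $a$ in the class we have $J\le J_a+O(rj^{q-1})$, and hence
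$$\pi\le J_a+O(rj_a^{q-1})+r(m/k')^{19/20}.\tag{6}$$
So the total charge, including the return to $v$, is at most
$$W=\sum_a\big(J_a+O(rj_a^{q-1})\big)+r\sum_{i=1}^m(m/i)^{19/20}+O(rm^{4/5}).$$
This has the stated form, because $j_a^{q-1}\lesssim1+(J_a/r)^{1-1/q}$.

Summing (6) over the unfinished jobs of the class gives $k\pi\le W$. In Cases 2 and 3 we have $j\le m$, so also $k\pi\lesssim rm^{q+2}$. This proves the bound on the mesh. ∎

## D Omitted proofs from Section 6

**Proof of Lemma 6.1.** Write $r=r(s)$ and $u=s^{1/100}$. Implicit constants in this proof do not depend on $C_*\ge1$. We assume that vertices in different clusters are at distance more than $r$, and construct a probe system.

*Step 1: cells.* We claim that at least $N/4$ clusters are *good*, in the following sense. Each is covered by at most $\kappa\lesssim u$ of its subsets, called cells, and each cell is ready in $\rho\le r/100$ steps with probability at least $1/2$.

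Call an earlier link $S_i$ *early* if $s_i\le s/u$. The early links partition $V$ into at most $Nu$ components. Put $c_i=r(s_i)|S_i|$, so that $\sum_ic_i\lesssim C_*\sqrt\Delta\,n$ by (2). By Markov's inequality, at least $N/4$ clusters have at most $4s$ vertices, contain at most $4u$ components, and contain early links with $\sum c_i\lesssim C_*\sqrt\Delta\,s$.

In such a cluster, Lemma 5.1(1) shows that every early link satisfies
$$\operatorname{diam}(S_i)\lesssim r(s_i)|S_i|^{4/5}=r(s_i)^{1/5}c_i^{4/5}\le c_i.$$
These diameters are therefore at most some $\rho_0=\Theta(C_*\sqrt\Delta\,s\,u^{-1/5})$, and their sum is $O(u^{1/5}\rho_0)$.

In each component, consider the shortest-path metric in which crossing $S_i$ costs $\operatorname{diam}(S_i)$. It dominates $d$. Choose a maximal set of points at pairwise distance more than $6\rho_0$. If there are at least two, then each starts a path of length between $\rho_0$ and $2\rho_0$, and these paths share no link. So the whole cluster is covered by $O(u)$ balls of radius $6\rho_0$, which we take as its cells.

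By a union bound over pairs of vertices, we may take $\rho=O(\rho_0\lg s)$. This is at most $r/100$ once $s$ exceeds an absolute constant. For smaller $s$, use singleton cells and $\rho=0$. This proves the claim.

*Step 2: cells rarely reach other clusters.* Let $C$ and $C'$ lie in different clusters, each being a cell or a single vertex. Suppose that a window of length $t$ contains a walk from $C$ to $C'$ with probability $p>0$. Put $\lceil1/p\rceil$ such windows between two windows of length $\rho$. Then any given vertex of $C$ reaches any given vertex of $C'$ with probability at least $1/8$. Hence $r<16\rho+16t/p$, and so
$$p\le\frac{20t}r\lesssim\frac{tu}{C_*\sqrt\Delta\,s}.\tag{7}$$

*Step 3: the probe.* Every snapshot has an edge leaving each cluster. So each good cluster $A$ has a cell from which an edge leaves $A$ with probability at least $1/\kappa$. Choose a terminal $a$ in this cell, and call the cell $C_a$.

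In a window of $\kappa$ snapshots, take the first such edge, breaking ties by a fixed rule. Set $B_1(a,z)=1$ for its outer endpoint $z$, and set all other entries of the row to $0$. The columns of $B_1$ sum to at most $\kappa\Delta$, and the rows of $\nu_1=\mathbb EB_1$ sum to at least $1/2$. By (7), the entries of $\nu_1$ are $O(u^2/(C_*\sqrt\Delta\,s))$.

We claim that there is a probe $B$ of duration $t_0\lesssim u^{12}$, with column sums at most $\kappa\Delta$, whose mean satisfies
$$\sum_z\nu(a,z)\ge\frac14,\qquad\nu(a,z)\le\frac1{256s},\qquad\nu(a,z)\lesssim\frac{u^2}{\sqrt\Delta\,s}.\tag{8}$$
If $\Delta\ge u^4$, then $B=B_1$ works for large $C_*$.

Suppose $\Delta<u^4$. Let $U$ be the product of the matrices $I-\mathcal L_t/2$ over the next $t_1$ snapshots, where $\mathcal L_t$ is the Laplacian of $G_t$ with edge weights $1/\Delta$. This is a doubly stochastic transfer matrix. We bound its entries by the path argument of [13].

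Let $f$ be a distribution with $v=\|f\|^2\ge u^{-4}\ge2/n$. Its maximum is at least $v$, and fewer than $2/v$ vertices have $f>v/2$. So in any snapshot, $f$ drops by at least $v/2$ along some path of at most $2/v$ edges. By Cauchy–Schwarz and (1), the next step lowers $v$ by at least $v^3/(16\Delta)$. Hence, for some $t_1\lesssim\Delta u^8\le u^{12}$, all entries of $U$ are at most $u^{-2}$.

Let $B(a,z)=(B_1U)(a,z)$ for $z$ outside the cluster $A$ of $a$, and $B(a,z)=0$ for $z\in A$. By (7), a vertex outside $A$ reaches $A$ in $t_1$ steps with probability $O(\kappa t_1u/(C_*s))\le1/2$. This gives the first bound in (8).

Now fix $z\notin A$. Let $y$ be the $\nu_1(a,\cdot)$-mass of the vertices that reach $z$ in the window of $U$, and let $M_1=\lceil s/u^4\rceil$. The quantity $(\nu_1U)(a,z)$ is at most $y/u^2$, and also at most the largest entry of $\nu_1$. Therefore
$$(\nu_1U)(a,z)\lesssim\frac{u^2}s\min\{1,M_1y\}.$$
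If $M_1$ copies of $B_1$ precede the window of $U$, then $C_a$ reaches $z$ with probability at least $\frac12\mathbb E\min\{1,M_1y\}$. This takes $\kappa M_1+t_1\lesssim s/u^3$ steps, so (7) gives $\mathbb E\min\{1,M_1y\}\lesssim1/(C_*u^2)$. Thus $\nu(a,z)\lesssim1/(C_*s)$, which proves the rest of (8).

*Step 4: the weighting.* Let $k\in[N/4,N]$ be the number of terminals. Put
$$\sigma(z)=\max\Big\{\sum_a\nu(a,z),\ \frac kn\Big\},\qquad\Lambda=\frac{\kappa\Delta n}k.$$
Then $\Delta s\le\Lambda\lesssim u\Delta s$, so $\rho+t_0\sqrt\Lambda\le r$ for large $C_*$.

Since $\sum_z\sigma(z)\le2k$, Cauchy–Schwarz and (8) show that $\nu\operatorname{diag}(\sigma)^{-1}\nu^\top$ has total weight at least $k/32$. By (8), its diagonal entries are at most $1/64$. So $P_0$ has density at least $1/64$.

Finally, suppose that $P_0(a,b)>\Lambda^{-2/3}$ for some $a\ne b$. Then
$$\chi:=\sum_z\nu(a,z)\nu(b,z)\gtrsim s^{-1}(u\Delta s)^{-2/3}.$$
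Let $M=\lceil\sqrt\Delta\,s/u^{13}\rceil$, and take $M$ entry probes followed by $M$ exit probes. Draw at most one vertex from row $a$ of each entry probe and from row $b$ of each exit probe, with probabilities given by the entries. Let $Z$ count the entry–exit pairs that draw the same vertex. Then
$$\mathbb EZ=M^2\chi\gtrsim s^{1/3}u^{-27}\ge1,$$
and by (8),
$$\mathbb EZ^2\le(\mathbb EZ)^2+(1+2M\max\nu)\,\mathbb EZ\lesssim(\mathbb EZ)^2.$$
So $C_a$ reaches $C_b$ in $2Mt_0\lesssim\sqrt\Delta\,s/u$ steps with probability $\Omega(1)$. This contradicts (7) for large $C_*$. We therefore have a probe system, and its hub is a link. ∎

**Proof of Theorem 6.2.** The constant $C_*$ is now fixed. Root the hypertree of links at the starting vertex. Each link has one vertex closest to the root, its *parent*, and its other vertices are its *children*. The job at a vertex $v$ is to visit all descendants of $v$ and return.

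A hub link of size $m$ satisfies $r\lesssim\Delta s\le\Lambda\lesssim m^{3/2}$. So we can fix $0<\zeta\le1/2000$ such that $\min\{Wm^{-1/20},rm^{q+2}\}\lesssim W^{1-\zeta}$ for all $W\ge1$. Working up from the leaves, we construct for each $v$ a plan for its job with
$$\text{cost }\sqrt\Delta\,y_v\quad\text{and}\quad\text{mesh }C_5\sqrt\Delta\,y_v^{1-\zeta},\tag{9}$$
where $y_v\ge1$ and $C_5$ is an absolute constant.

By Lemma 2.1 with $\xi=y_v^{-\zeta/3}$, there is a constant $C_6=C_6(C_5)$ such that a plan satisfying (9) finishes within
$$J_v=\sqrt\Delta\,\big(y_v+C_6y_v^{1-\zeta/3}\big)$$
steps with probability at least $1-1/(11+J_v/\sqrt\Delta)$. As $r\ge\sqrt\Delta$, this is the hypothesis of Theorem 5.3.

The plan at $v$ handles the links with parent $v$ one after another. We set $\sqrt\Delta\,y_v$ equal to $\sqrt\Delta$ plus the sum of the following costs.

- *A pair $\{v,a\}$.* Travel to $a$, execute its plan, and return. We allot the cost $\sqrt\Delta\,y_a+C\sqrt\Delta\,s^{0.9995}$, with $C$ large enough to cover the journeys. Their mesh is $O(\sqrt\Delta\,s^{0.999})$, which is within (9).
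- *A hub.* Call one child with the largest $y_a$ *heavy*, and the other children *light*. Travel to the heavy child, execute its plan, and return, at an extra cost of $O(rm^{4/5})$. Then apply Theorem 5.3 to the light children, with the values $J_a$. The new phases have mesh $O(W^{1-\zeta})$, which is within (9).

The constants in these mesh bounds do not depend on $C_6$, so $C_5$ can be chosen first.

Let $\theta=\min\{\zeta/3,\,1/(1000q)\}$. For a light child $a$ of a hub,
$$r^{1/q}J_a^{1-1/q}\lesssim\sqrt\Delta\,s^{0.999/q}y_a^{1-1/q}\le\sqrt\Delta\,\big(s^{1-\theta}+y_a^{1-\theta}\big).$$
The cost of each child enters the cost of its parent with coefficient exactly $1$, apart from the error terms above. Let $y$ be the value at the root. Summing over all links and using (2), we obtain
$$y\le C_7n+C_7\sum_{a\text{ light}}y_a^{1-\theta}$$
for an absolute constant $C_7$.

Every proper ancestor of a light vertex $a$ has value at least $2y_a$. So no light vertex with value in $[2^i,2^{i+1})$ descends from another such vertex, and their values sum to at most $y$. Hence, for any $i_0$,
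$$\sum_{a\text{ light}}y_a^{1-\theta}\le2^{i_0}n+y\sum_{i\ge i_0}2^{-i\theta}.$$
Choose a constant $i_0$ for which the last series is at most $1/(2C_7)$. Then $y\lesssim n$.

The plan at the root visits every vertex, with cost $O(\sqrt\Delta\,n)$ and mesh $O(\sqrt\Delta\,n^{1-\zeta})$. Lemma 2.1 with $\xi=1$ gives the tail bound, and integrating that estimate gives the bound on the expectation. ∎
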